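\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\title[Remarkable poles]{A short algebraic proof of the monodromy conjecture
for remarkable poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Budur, Shi, and Zuo showed that the negatives of the remarkable numbers of a
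regular function are roots of its Bernstein--Sato polynomial. We give a short
algebraic proof, based on a Riemann--Roch count and on the polar parts of a
twisted de Rham complex.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $f$ be a regular function, neither zero nor invertible, on a smooth
irreducible complex variety $X$ of dimension $n$, and let $D$ be its divisor.
According to the strong monodromy conjecture, the Bernstein--Sato polynomial
$b_f$ should vanish at every pole of the motivic zeta function of $f$. A
family of such poles, the negatives of the remarkable numbers, was found by
Budur, de Lorenzo Poza, Shi, and Zuo \cite{BDPSZ}. Budur, Shi, and Zuo then
verified the conjecture for this family \cite[Theorem~1.1]{BSZ}. We give a
simpler proof of their theorem.

By a \emph{model} we mean a normal variety $Z$ with a proper birational
morphism to $X$ that is an isomorphism over $X\setminus D$. We write $D_Z$ for
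the divisor of $f$ on $Z$ and $B_Z=(D_Z)_{\rm red}$. A \emph{log resolution}
is a smooth model on which $B_Z$ has simple normal crossings. A prime divisor
$G$ over $X$ has a multiplicity $N_G=\ord_G(f)$, a log discrepancy $\nu_G$
with respect to $X$, and, when $N_G>0$, a \emph{slope} $\nu_G/N_G$. For
divisors $E_i$ we abbreviate these to $N_i$ and $\nu_i$. Given a log
resolution $V$ with $B_V=\sum_iE_i$ and an integer $d\ge1$, set
\begin{equation}\label{eq:dlct}
 {}^{(d)}\lct(f)=\min\Bigl\{\frac{\nu_i}{N_i}\ :\ i\in I,\quad
   \bigcap_{j\in I}E_j\ne\varnothing,\quad \gcd_{j\in I}N_j\mid d\Bigr\},
\end{equation}
where $I$ runs over sets of indices and an empty minimum is $+\infty$. The
\emph{remarkable numbers} of $f$ are the finite numbers of this form.

\begin{theorem}[Budur--Shi--Zuo]\label{thm:main}
Every remarkable number $\alpha$ of $f$ satisfies $b_f(-\alpha)=0$.
Consequently $\exp(-2\pi i\alpha)$ is a monodromy eigenvalue of the nearby
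cycles of $f$, that is, of some cohomology group $H^j(F_y,\C)$ of the Milnor
fiber $F_y$ at some point $y\in D$.
\end{theorem}

Recall that $b_f$ is the monic generator of the ideal of polynomials $b(s)$
such that $b(s)f^s$ lies in $\mathscr D_X[s]f^{s+1}$ near every point of $X$.

\subsection{Divisors on models}
Let $Z$ be a model and $z\in B_Z$ a closed point. The rational numbers
$\lambda$ for which $\lambda D_Z$ is Cartier near $z$ form a group
$\frac1{e(z)}\Z$, where the positive integer $e(z)$ divides the multiplicity
of every component of $B_Z$ through $z$. Call $z$ \emph{$d$-admissible} if
$e(z)\mid d$, and put
\[
 \alpha_d(Z)=\min\{\nu_G/N_G\ :\ G\text{ is a component of }B_Z
   \text{ containing a $d$-admissible point}\}.
\]
On a log resolution $V$, the number $e(z)$ is the greatest common divisor of
the multiplicities at $z$. Hence $\alpha_d(V)$ is the right side of
\eqref{eq:dlct}.

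\begin{theorem}[Thresholds from log canonical pairs]\label{thm:threshold}
If $Z$ is a model and $(Z,B_Z)$ is log canonical, then
$\alpha_d(Z)={}^{(d)}\lct(f)$ for all $d\ge1$.
\end{theorem}

\begin{theorem}[Roots from ample divisors]\label{thm:root}
Let $Y$ be a log resolution with $B_Y=\sum_iE_i$. Suppose that a $\Q$-divisor
$A=\sum_ia_iE_i$ is ample over $X$, that $a_i\le\nu_i$ for all $i$, and that
$a_0=\nu_0$. Then $b_f(-\nu_0/N_0)=0$.
\end{theorem}

Theorem~\ref{thm:main} follows by applying Theorem~\ref{thm:threshold} to the
log canonical modification of $(X,D_{\rm red})$, and Theorem~\ref{thm:root} to
a resolution of it. Both theorems rest on the following form of logarithmic
Akizuki--Nakano vanishing \cite[Corollary~2.1.2 of the arXiv version]{AMPW}.
Let $p:Y\to Z$ be a projective morphism of varieties with $Y$ smooth of
dimension $n$. If $A$ is a $p$-ample $\Q$-divisor supported on a reduced
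simple normal crossings divisor $E$, then
\begin{equation}\label{eq:vanishing}
 R^jp_*\bigl(\Omega_Y^q(\log E)(\lceil A\rceil-E)\bigr)=0
 \qquad\text{for }j+q>n .
\end{equation}
The case $q=n$ is Kawamata--Viehweg vanishing.

\medskip
\noindent\textbf{Overview.}
The plan of passing through the log canonical modification is due to
\cite{BSZ}. The use of a log canonical model together with
\eqref{eq:vanishing} to find roots of $b_f$ goes back to Wu's work on
hyperplane arrangements \cite{Wu}. What is new here is the proof of each of
the two steps. No result of \cite{BSZ} is used.

Section~\ref{sec:threshold} proves Theorem~\ref{thm:threshold}. Over a
$d$-admissible point of $Z$ we find a divisor of controlled slope carrying a
periodic family of line bundles, each of Euler characteristic $0$ or $1$. The
$d$-th Fourier coefficient of these Euler characteristics is positive, and
Riemann--Roch shows that this forces a stratum satisfying the divisibility
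condition. This count replaces the $\Q$-factorializations, dlt modifications,
cyclic covers, subadjunction and fixed point theorems of \cite[\S2]{BSZ}.

Section~\ref{sec:root} proves Theorem~\ref{thm:root}. We consider the class of
the volume form in the de Rham complex of $f^se^{\xi\cdot x}$, taken modulo a
logarithmic subcomplex determined by $A$. This class is killed by $b_f(s)$ and
by $N_0s+\nu_0$. It is nonzero by \eqref{eq:vanishing} and coherent duality,
so the two polynomials share a root. The dimension of the center of $E_0$
plays no role. This replaces the regularized pairing, the archimedean zeta
integrals and the transverse slices of \cite[\S\S3--6]{BSZ}.

Section~\ref{sec:monodromy} combines the two theorems. The minimal model
program enters only there, through the existence of the log canonical
modification.

\section{Admissible points and Riemann--Roch}\label{sec:threshold}

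We prove Theorem~\ref{thm:threshold} by comparing $\alpha_d$ on any two models
whose boundaries are log canonical.

If a morphism of models sends $y$ to $z$, then $e(z)\mid e(y)$, because
Cartier divisors pull back to Cartier divisors. For a model $Z$ put
\[
 \Sigma_Z=K_{Z/X}+B_Z=\sum_{G\subset B_Z}\nu_GG .
\]
Suppose $(Z,B_Z)$ is log canonical. This means that $\Sigma_Z$ is $\Q$-Cartier
and that $a(G):=\nu_G-\ord_G\Sigma_Z$ is nonnegative for every prime divisor
$G$ over $X$. The components of $B_Z$ have $a(G)=0$, and for all $G$ and all
$\beta\in\Q$,
\begin{equation}\label{eq:slope}
 \nu_G-\beta N_G=a(G)+\ord_G(\Sigma_Z-\beta D_Z).
\end{equation}

\begin{lemma}\label{lem:divisor}
Let $Z,Z'$ be models with $(Z,B_Z)$ log canonical, and let $L\ge1$ be an
integer. Let $z$ be a closed point on a component of $B_Z$ of slope less than
$\beta\in\Q$. Then there are a log resolution $Y$ dominating $Z'$, a
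projective morphism of models $p:Y\to Z$, a component $E_0$ of
$E=B_Y=\sum_iE_i$, and a $\Q$-divisor $\Gamma=\sum_i\gamma_iE_i$ such that
\begin{enumerate}
\item[(a)] $p(E_0)=\{z\}$ and $\nu_0/N_0<\beta$;
\item[(b)] $\Gamma-\Sigma_Y$ is $p$-ample;
\item[(c)] $\gamma_0=0$, $\gamma_i>0$ for $i\ne0$, and $\gamma_i<1/L$ if
$E_i$ is not $p$-exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Theta=\Sigma_Z-\beta D_Z$. Fix a rational $\epsilon\in(0,1]$ such that
all coefficients of $\epsilon\Theta$ are less than $1/L$.

We first find a divisor $G$ on some model, with center $z$ on $Z$, such that
$a(G)<-\epsilon\ord_G\Theta$. On a log resolution dominating $Z$, let $F$ be
the strict transform of the given component. It has $a(F)=0$ and
$\ord_F\Theta<0$. If $n=1$, take $G=F$. Otherwise blow up a point of $F$ over
$z$, and then repeatedly blow up the intersection of the newest exceptional
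divisor with the strict transform of $F$. Each of these exceptional divisors
has center $z$. From one to the next, $a$ changes by $a(F)=0$ and the order of
$\Theta$ changes by $\ord_F\Theta<0$. After enough steps we reach the required
$G$.

Choose integers $k>a(G)$ and $r\ge1$ with $r\epsilon\Theta$ Cartier. The
fractional ideal $\mathfrak b=\OO_Z(r\epsilon\Theta)+\mathfrak m_z^{rk}$ is
trivial off $B_Z$. By elimination of indeterminacy and resolution
\cite{Hir,RG}, a sequence of blowups of $Z$ with centers over $D$ gives a log
resolution $p:Y\to Z$ that dominates $Z'$, contains $G$, and makes
$\mathfrak b$ invertible. Write $\mathfrak b\OO_Y=\OO_Y(-rW)$. Then $-W$ is
$p$-nef, and $W=\sum_iw_iE_i$ with
\begin{equation}\label{eq:w}
 w_i=\min\{-\epsilon\ord_{E_i}\Theta,\ k\ord_{E_i}\mathfrak m_z\}.
\end{equation}
In particular $w_i>a(E_i)$ for $E_i=G$, and $w_i>-1/L$ if $E_i$ is not
$p$-exceptional.

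The blowups provide a $p$-ample divisor $H$ supported on $E$. Adding a
multiple of the principal divisor $D_Y$ and rescaling, we make all its
coefficients positive and as small as we wish. For $0\le c\le1$ put
\[
 \Gamma_c=\sum_ia(E_i)E_i+H-cW .
\]
Then $\Gamma_c-\Sigma_Y=H-cW-p^*\Sigma_Z$ is $p$-ample, and $\Gamma_0$ has
positive coefficients. For small $H$, the divisor $\Gamma_1$ has a negative
coefficient at $G$, and the nonexceptional coefficients of every $\Gamma_c$
are less than $1/L$.

Let $c$ be the least value at which some coefficient of $\Gamma_c$ vanishes,
say that of $E_0$. Then $c$ is rational and $w_0>a(E_0)\ge0$. By
\eqref{eq:w}, the center of $E_0$ is $z$ and
$a(E_0)<-\epsilon\ord_{E_0}\Theta\le-\ord_{E_0}\Theta$. Together with
\eqref{eq:slope} this gives (a). To obtain $\Gamma$, slightly increase any
other vanishing coefficients of $\Gamma_c$. This preserves ampleness and the
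strict upper bounds.
\end{proof}

\begin{lemma}[The Riemann--Roch count]\label{lem:count}
If the point $z$ in Lemma~\ref{lem:divisor} is $d$-admissible, then $E_0$
contains a closed point $y$ with $\gcd(L,e(y))\mid d$.
\end{lemma}

\begin{proof}
Let $\ell=\gcd(L,N_0)$. For $\lambda\in\frac1\ell\Z$ put
\[
 M_\lambda=\lceil\Gamma+\lambda D_Y\rceil-E+E_0,\qquad
 \chi(\lambda)=\chi\bigl(E_0,\OO_Y(M_\lambda)|_{E_0}\bigr).
\]
Since $D_Y$ is principal, $\chi$ is a function on the finite group
$\Lambda=\frac1\ell\Z/\Z$. We compute it in two ways.

\emph{By vanishing.}
The divisor $A=\Gamma-\Sigma_Y+\lambda D_Y$ is $p$-ample and has an integral
coefficient at $E_0$. For small rational $\eta>0$ we have
\[
 M_\lambda-E_0=K_{Y/X}+\lceil A\rceil,\qquad
 M_\lambda=K_{Y/X}+\lceil A+\eta E_0\rceil .
\]
By \eqref{eq:vanishing} with $q=n$, neither has higher direct images on $Z$.
As $p(E_0)=\{z\}$, it follows that
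\[
 \chi(\lambda)=\dim_\C\bigl(p_*\OO_Y(M_\lambda)/p_*\OO_Y(M_\lambda-E_0)\bigr)_z .
\]
By (c) and $\lambda\in\frac1L\Z$, we have
$M_\lambda\ge\lfloor\lambda D_Y\rfloor$, with equal coefficients at $E_0$ and
at all nonexceptional components. Hence a nonzero rational function $h$ lies
in the stalk $p_*\OO_Y(M_\lambda)_z$ exactly when the $\Q$-Cartier divisor
$\dv_Z(h)+\lambda D_Z$ is effective near $z$. It lies in
$p_*\OO_Y(M_\lambda-E_0)_z$ exactly when this effective divisor has positive
order along $E_0$, that is, when it passes through $z$. So the two stalks are
equal unless $\lambda D_Z=-\dv_Z(h)$ near $z$ for some $h$. In that case they
are $h\OO_{Z,z}$ and $h\mathfrak m_z$. Thus $\chi(\lambda)=1$ if
$e(z)\lambda\in\Z$, and $\chi(\lambda)=0$ otherwise. Since $e(z)\mid d$,
\begin{equation}\label{eq:fourier}
 \sum_{\lambda\in\Lambda}\exp(2\pi id\lambda)\,\chi(\lambda)
 =\#\{\lambda\in\Lambda:e(z)\lambda=0\}>0 .
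\end{equation}

\emph{By Riemann--Roch.}
We have $M_\lambda-\lambda D_Y=\sum_{i\ne0}r_i(\lambda)E_i$, where
$r_i(\lambda)=\lceil\gamma_i+\lambda N_i\rceil-1-\lambda N_i$ depends only on
$\lambda N_i$ modulo $\Z$. On the smooth projective variety $E_0$, the
Hirzebruch--Riemann--Roch formula reads
\[
 \chi(\lambda)=\int_{E_0}\exp\Bigl(\sum_{i\ne0}r_i(\lambda)[E_i]\Bigr)
   \operatorname{td}(E_0).
\]
Expand the exponential. A monomial in the classes $[E_i]$ vanishes on $E_0$
unless the divisors occurring in it have a common point on $E_0$. Therefore
$\chi=\sum_I\chi_I$, where $I$ runs over the index sets with $0\in I$ and
$\bigcap_{i\in I}E_i\ne\varnothing$, and $\chi_I$ is a polynomial in the $r_i$
with $i\in I\setminus\{0\}$.

Put $g_I=\gcd(L,N_i:i\in I)$. The function $\chi_I$ is invariant under
translation by $1/g_I\in\Lambda$. Its contribution to the sum in
\eqref{eq:fourier} is thus unchanged on multiplication by
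$\exp(2\pi id/g_I)$, and so vanishes unless $g_I\mid d$. Hence $g_I\mid d$ for
some $I$. Any closed point $y\in\bigcap_{i\in I}E_i$ then has
$\gcd(L,e(y))\mid g_I\mid d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $Z,Z'$ be models such that $(Z,B_Z)$ and $(Z',B_{Z'})$ are log canonical.
Log resolutions have this property, so by symmetry it suffices to show
$\alpha_d(Z')\le\alpha_d(Z)$. We may assume that $\alpha_d(Z)$ is finite. Take
a rational $\beta>\alpha_d(Z)$, a $d$-admissible point $z$ on a component of
$B_Z$ of slope less than $\beta$, and a common multiple $L$ of the
multiplicities of $D_{Z'}$. The two lemmas give $y\in E_0\subset Y$. Let $z'$
be the image of $y$ in $Z'$. Then $e(z')$ divides both $L$ and $e(y)$, so $z'$
is $d$-admissible.

All components of $B_{Z'}$ through $z'$ therefore have slope at least
$\alpha_d(Z')$. In other words, $\Sigma_{Z'}-\alpha_d(Z')D_{Z'}$ is effective
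near $z'$. The center of $E_0$ on $Z'$ contains $z'$, so \eqref{eq:slope} for
$Z'$ gives $\alpha_d(Z')\le\nu_0/N_0<\beta$. Now let $\beta$ decrease to
$\alpha_d(Z)$.
\end{proof}

\begin{remark}
For two log resolutions, Theorem~\ref{thm:threshold} is the independence of
\eqref{eq:dlct} from $V$, proved in \cite{BDPSZ}. For the log canonical
modification it plays the part of \cite[Theorem~1.2]{BSZ}, whose formula
involves a cyclic cover of a $\Q$-factorialization. That paper attributes the
case of dlt modifications to work of M.~\v Cmrlec. The sum \eqref{eq:fourier}
is our substitute for the holomorphic Lefschetz number in
\cite[Lemma~2.2]{BSZ}. Euler characteristics of similar line bundles compute
the Hodge spectrum in \cite{Bud}. Lemma~\ref{lem:divisor} is a variant of the
usual tie-breaking argument, as in the construction of Koll\'ar components
\cite{Xu}.
\end{remark}

\section{Polar parts of a twisted de Rham complex}\label{sec:root}

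We prove Theorem~\ref{thm:root} by exhibiting a nonzero element of a
$\C[s]$-module that is killed by $b_f(s)$ and by $N_0s+\nu_0$.

Write $\mu:Y\to X$ for the resolution and $E=B_Y$. Shrink $X$ around a point
of $\mu(E_0)$, keeping the original polynomial $b_f$. We may then assume that
$X$ is affine with \'etale coordinates $x_1,\dots,x_n$ and that
\begin{equation}\label{eq:bernstein}
 b_f(s)f^s=\sum_\kappa\partial^\kappa\bigl(g_\kappa f^{s+1}\bigr),
 \qquad g_\kappa\in\OO(X)[s],
\end{equation}
where $\kappa$ runs over finitely many multi-indices. Increase $a_0$ by a
small positive rational number. Then $A$ remains ample, and
\begin{equation}\label{eq:roundup}
 \lceil A\rceil\le\Sigma_Y+E_0,\quad\text{with equal coefficients at }E_0 .
\end{equation}

Introduce variables $\xi=(\xi_1,\dots,\xi_n)$ and define a complex $\cC$ of
Zariski sheaves on $Y$, in degrees $0\le q\le n$, by
\[
 \cC^q=\Omega_Y^q(\log E)(-\lceil A\rceil)\otimes_\C\C[\xi,s],\qquad
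 \nabla=d+\theta\wedge,\qquad
 \theta=s\frac{df}f+\sum_{j=1}^n\xi_j\,dx_j .
\]
Here $d$ is linear over $\C[\xi,s]$. It preserves logarithmic forms twisted by
any divisor supported on $E$, and $\theta$ is a closed logarithmic form. The
complex of \emph{polar parts} is
\[
 \cQ=\cC[1/f]/\cC .
\]
We first study it with the $\OO_Y$-linear differential $\theta\wedge$ in place
of $\nabla$.

\begin{lemma}\label{lem:koszul}
We have $\HH^{n-1}\bigl(Y,(\cQ,\theta\wedge)\bigr)=0$.
\end{lemma}

\begin{proof}
Regard $\cK=(\cC,\theta\wedge)$ as a Koszul complex of vector bundles on
$Y\times\mathbb A^{n+1}$. The complex $(\cQ,\theta\wedge)$ is the increasing
union of the complexes $f^{-m}\cK/\cK\simeq\cK/f^m\cK$, and cohomology on a
noetherian space commutes with such unions. So it suffices to prove
$\HH^{n-1}(\cK/f^m\cK)=0$ for $m\ge1$. Define $\cK'$ like $\cK$, with the
twist $\lceil A\rceil-E$ in place of $-\lceil A\rceil$, and put
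\[
 R=\OO(X)[\xi,s],\qquad T=\mathbf R\Gamma(\cK'/f^m\cK')[n].
\]
The cohomology modules of $T$ are finite over the regular ring $R$. By
\eqref{eq:vanishing}, $\HH^j(\cK')=0$ for $j>n$. Hence $H^j(T)=0$ for $j>0$.

\emph{The support of $T$.}
A Koszul complex is locally contractible where its defining section is
nonzero. So $T$ is supported on the image in $X\times\mathbb A^{n+1}$ of the
set $\Xi$ of points $(y,\xi,s)\in E\times\mathbb A^{n+1}$ at which $\theta$
vanishes as a logarithmic form. The residue of $\theta$ along $E_i$ is $N_is$,
so $s=0$ on $\Xi$. At a point of $\Xi$, the covector $\sum_j\xi_jdx_j$ thus
kills the values at $y$ of all logarithmic vector fields. These values span
the tangent space of the stratum of $E$ through $y$.

By generic smoothness, $\Xi$ is a finite union of smooth locally closed
pieces, each lying over one stratum of $E$ and mapping submersively onto a
smooth locally closed subvariety $X'\subset X$. On such a piece,
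$T_{\mu(y)}X'$ lies in the image of the tangent space of the stratum, so it is
killed by $\sum_j\xi_jdx_j$. The image of the piece is therefore contained in
the conormal bundle of $X'$ inside $T^*X=\{s=0\}$, which has dimension $n$.
Since $\dim R=2n+1$, the support of $T$ has codimension at least $n+1$.

\emph{Duality.}
The form $dx=dx_1\wedge\dots\wedge dx_n$ identifies $\omega_{Y/X}$ with
$\omega_Y$. The wedge product pairs $\cK^q$ and $\cK'^{\,n-q}$ perfectly into
$\omega_Y[\xi,s]$, compatibly with the differentials up to sign. Grothendieck
duality \cite[III.11]{Har} for the projective morphism
$Y\times\mathbb A^{n+1}\to\operatorname{Spec}R$ therefore gives
$\mathbf R\Gamma(\cK)\simeq\mathbf R\Hom_R(\mathbf R\Gamma(\cK')[n],R)$.
Taking the cone of $f^m$ on both sides, we get
\[
 \HH^{n-1}(\cK/f^m\cK)\simeq\Ext^n_R(T,R).
\]
The right side is filtered by subquotients of the modules
$\Ext^{n+j}_R(H^j(T),R)$ with $j\le0$. These vanish, because $R$ is regular
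and $n+j$ is less than the codimension of the support of $H^j(T)$.
\end{proof}

\begin{lemma}\label{lem:injective}
The natural map $H^0(Y,\cQ^n)\to\HH^n(Y,(\cQ,\nabla))$ is injective on
sections that do not involve $\xi$ or $s$.
\end{lemma}

\begin{proof}
Let $F_k\cQ^q$ consist of the sections of degree at most $k+q-n$ in $(\xi,s)$.
This is an exhaustive filtration of $(\cQ,\nabla)$ by subcomplexes, with
associated graded complex $(\cQ,\theta\wedge)$. The complex $F_0\cQ$ is
concentrated in degree $n$, and $\HH^n(F_0\cQ)$ is the space of sections in
the statement. By Lemma~\ref{lem:koszul},
$\HH^{n-1}(F_k\cQ/F_{k-1}\cQ)=0$ for every $k$. Hence all the maps
$\HH^n(F_{k-1}\cQ)\to\HH^n(F_k\cQ)$ are injective, and we pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
As a section of $\Omega^n_Y(\log E)$, the form $dx$ has divisor $\Sigma_Y$. By
\eqref{eq:roundup} it is a section of $\cC^n(E_0)$ but not of $\cC^n$, while
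$f\,dx$ is a section of $\cC^n$. By Lemma~\ref{lem:injective}, its class
$[dx]$ in the $\C[s]$-module $\HH^n(Y,(\cQ,\nabla))$ is nonzero.

\emph{The class is killed by $b_f(s)$.}
For $h\in\OO(X)[1/f][\xi,s]$, with $\iota$ denoting contraction, we have
\[
 \nabla(h\,\iota_{\partial_j}dx)
 =\bigl(f^{-s}\partial_j(hf^s)+\xi_jh\bigr)\,dx .
\]
Modulo exact forms, we may thus replace the derivatives $\partial_j$ in
\eqref{eq:bernstein} one at a time by $-\xi_j$. It follows that $b_f(s)\,dx$
is cohomologous in $\cC[1/f]$ to $\sum_\kappa(-\xi)^\kappa g_\kappa f\,dx$.
This is a section of $\cC^n$, so $b_f(s)[dx]=0$.

\emph{The class is killed by $N_0s+\nu_0$.}
The class comes from the subcomplex $\cC(E_0)/\cC$ of $\cQ$. We show that
multiplication by $N_0s+\nu_0$ is homotopic to zero on this subcomplex. Choose
local coordinates adapted to $E$, with $E_0=\{t=0\}$, and let $\iota$ be
contraction with $t\partial_t$. On $\Omega^1_Y(\log E)|_{E_0}$ this is the
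residue map. Hence the operator that $\iota$ induces on $\cC(E_0)/\cC$ is
independent of the coordinates and is globally defined. The terms of
$\cC(E_0)$ have local bases of forms $t^{\nu_0}\sigma$, with $\sigma$ killed
by the Lie derivative along $t\partial_t$. By Cartan's formula,
$d\iota+\iota d$ therefore acts as $\nu_0$ modulo $t$. Also
$\iota(\theta)\equiv N_0s$ modulo $t$. Thus
$\nabla\iota+\iota\nabla=N_0s+\nu_0$ on $\cC(E_0)/\cC$.

Coprime polynomials cannot both kill a nonzero element, so
$b_f(-\nu_0/N_0)=0$.
\end{proof}

\begin{remark}
In \cite[Lemma~4.4]{Wu} and \cite[Lemma~4.2]{BSZ}, the vanishing theorem is
applied on a projective exceptional divisor, and a separate argument carries
the resulting class back to $X$. Applying it on $Y$ does both at once. The
ingredients have familiar counterparts in $\mathscr D$-module theory. The
complex $\cC$ is a direct image written in coordinates, with $\xi$ recording
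the derivatives, and $\cK$ is its graded version, as in \cite{Lau}. The
conormal estimate is the one behind Kashiwara's theorem that projective direct
images are holonomic \cite{Kas76}. Davis and Yang \cite{DY} use duality and
holonomicity in a similar way to control the passage across a single wall of a
multivariate $V$-filtration. The residue homotopy is classical; see
\cite[\S2]{EV}.
\end{remark}

\section{The log canonical modification and monodromy}\label{sec:monodromy}

It remains to find a model to which both theorems apply.

Let $X$ be affine. By \cite[Theorem~1.1]{OX} there are a normal variety $S$
and a projective birational morphism $\pi:S\to X$ with the following property.
If $B$ is the reduced divisor made up of the strict transform of $D$ and all
exceptional divisors, then $(S,B)$ is log canonical and $K_S+B$ is
$\pi$-ample. Over $X\setminus D$ the divisor $K_{S/X}+B$ is effective,
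exceptional and $\pi$-ample. By the negativity lemma \cite[Lemma~3.39]{KM} it
is zero there, so $\pi$ is finite, and hence an isomorphism, over
$X\setminus D$. Thus $S$ is a model, $B=B_S$, and $\Sigma_S$ is ample over
$X$.

The next lemma recovers the roots of $b_f$ found in \cite[Theorem~1.3]{BSZ}.
The ample divisor is built as in \cite[Lemma~4.1]{BSZ}.

\begin{lemma}\label{lem:modification}
Every component $G$ of $B_S$ satisfies $b_f(-\nu_G/N_G)=0$.
\end{lemma}

\begin{proof}
The locus where $S$ or $B_S$ is singular lies in $B_S$ and has codimension at
least two in $S$. By \cite{Hir}, blowups with centers over this locus give a
log resolution $p:Y\to S$. They also give an effective $p$-exceptional divisor
$F$, supported on $B_Y$, such that $-F$ is $p$-ample. For small rational
$\eta>0$, the divisor $A=p^*\Sigma_S-\eta F$ is ample over $X$. Log canonicity
gives $A\le p^*\Sigma_S\le\Sigma_Y$, and these three divisors have the same
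coefficient at the strict transform of $G$. Now apply Theorem~\ref{thm:root}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\alpha={}^{(d)}\lct(f)$. On a log resolution, choose a $d$-admissible
point lying on a component of slope $\alpha$. Replace $X$ by an affine
neighborhood of the image of this point. This leaves ${}^{(d)}\lct(f)$
unchanged and replaces $b_f$ by one of its factors. By
Theorem~\ref{thm:threshold}, $\alpha=\alpha_d(S)$ is the slope of a component
of $B_S$. Lemma~\ref{lem:modification} gives $b_f(-\alpha)=0$.

Finally, by the theorem of Malgrange and Kashiwara \cite{Mal,Kas83}, for every
root $s_0$ of $b_f$ the number $\exp(2\pi is_0)$ is a monodromy eigenvalue of
the nearby cycles of $f$, or equivalently of $H^j(F_y,\C)$ for some $y\in D$
and some $j$.
\end{proof}

\end{document}
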